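\documentclass[prd,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{result}{Result}
\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Es}{\mathcal{E}}
\newcommand{\ee}{\mathrm{e}}

\begin{document}

\title{Finding Massive Black Hole Binaries with Dual Detector Networks and No Waveform Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two space-based gravitational wave detectors can localize a massive black hole binary far better than one. Forecasts of this gain assume exact templates, yet template errors are known to bias the sky positions of loud sources. Here we show analytically how much of the gain survives with no template at all. We derive a sharp bound on the sky information lost by leaving the waveform free, valid for any waveform model and for the full detector response. For short, low frequency signals and noise curves of the same shape, the sky area exceeds that from exact dominant-mode templates by at most 2.5\% for sources at least $30^\circ$ from both constellation planes, and by less than a factor of 1.36 in the geometric mean over the sky. For short signals we also prove that two misaligned constellations fix the source direction uniquely, apart from explicit exceptions, and we bound the sky area in closed form. Finally, we construct sky regions whose coverage is exact for every waveform and every signal-to-noise ratio, and whose area tends to the template-free Fisher value for loud sources.
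\end{abstract}

\maketitle

\section{Introduction}

Mergers of massive black hole binaries (MBHBs) will be the loudest events seen by LISA~\cite{lisa}, Taiji~\cite{taiji} and TianQin~\cite{tianqin}. Identifying their host galaxies requires sky regions that are small and that really contain the source.

A single constellation has difficulty on both counts. Heavy binaries pass through the band quickly, which leaves up to eight nearly equivalent sky positions~\cite{marsat21}. In addition, the bias caused by an imperfect template does not shrink as the signal grows louder~\cite{cv}. Recent studies find significant biases with current waveform models, and show that these errors can make the posterior favor the wrong sky mode~\cite{marsat26,heavy26,yi26}.

Our aim is to determine how well two constellations can localize a source when nothing is assumed about its waveform. Each constellation records both polarizations, so each can serve as the template for the other.

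Dual networks were proposed in Ref.~\cite{crowder} and have since been studied for LISA-Taiji and LISA-TianQin~\cite{ruan,zhang,sc,gao}. Shuman and Cornish~\cite{sc} found that a second detector reduces the sky areas of heavy binaries by orders of magnitude, and that the posteriors they sampled became unimodal and nearly Gaussian. These results are numerical and take the template to be exact. Localization without templates goes back to the null streams of G\"ursel and Tinto~\cite{gt}, which were refined in Ref.~\cite{wfc} and are related to ground-based burst methods~\cite{cwb,bw}. The closest analytic work is by Wen and Chen~\cite{wc}, who give the Fisher matrices for known and for unknown waveforms. Their area formulas omit the derivatives of the antenna patterns, so for two sites they constrain only one sky coordinate. We keep those derivatives and go further in three ways. We bound the ratio of the two Fisher matrices, we control the likelihood over the whole sky, and we give confidence regions that attain the unknown-waveform limit. To our knowledge these results are new. All of them are analytic, and we report no simulations.

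Section~\ref{sec:comp} compares the sky information with and without templates. Section~\ref{sec:net} treats sky degeneracies and the choice of network configuration. Section~\ref{sec:reg} constructs the confidence regions, and Sec.~\ref{sec:disc} discusses the results and their limits.

\section{Template and Template-Free Comparison}\label{sec:comp}

A template family has of order ten parameters, while a free waveform has four real parameters per frequency bin. One might expect this freedom to be expensive. We first set up the two analyses and then bound the difference between them.

\subsection{Background Methodology}

We set $c=1$ and expand the polarizations $h=(h_+,h_\times)$ in a basis, such as Fourier modes, that is complete for the data being analyzed. The waveforms then form a finite dimensional real vector space $\Hs$. The whitened data of detector $I=1,2$ are
\begin{equation}
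d_I=\R_I(n)h+\xi_I ,
\end{equation}
where $n$ is the source direction and the $\xi_I$ are independent standard Gaussian vectors. The response $\R_I$ is a known linear operator that depends smoothly on direction. It may include orbital motion, finite arm lengths and time-delay interferometry. We stack the detectors as $d=(d_1,d_2)$ and $\R=(\R_1,\R_2)$, and write $s=\R(n)h$. Operators with no argument are evaluated at $n$.

For a trial direction $m$, let $Q_m$ project orthogonally onto the complement of the range of $\R(m)$, so that $Q_md$ is the null stream. Its signal content is
\begin{equation}
\chi^2(m)=\|Q_ms\|^2=\min_{h'\in\Hs}\|s-\R(m)h'\|^2 .
\end{equation}
In zero noise, no template of any family placed at $m$ has a likelihood above $\ee^{-\chi^2(m)/2}$ times that of the true signal.

Let $v$ be tangent to the sky at $n$, and put $y=(\partial_v\R)h$. Consider a waveform model that contains the true $h$, and let $\T\subset\Hs$ be spanned by the derivatives of $h$ with respect to all parameters other than the sky position. Marginalizing over those parameters leaves a $2\times2$ Fisher matrix, which we write as a quadratic form in $v$. For the network with the model, the network with a free waveform, and detector $I$ alone with the model, these forms are
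\begin{align}
\Gamma_M(v)&=\min_{t\in\T}\|y-\R t\|^2,\\
\Gamma_F(v)&=\min_{\eta\in\Hs}\|y-\R\eta\|^2=\|Q_ny\|^2,\\
\Gamma_I(v)&=\min_{t\in\T}\|y_I-\R_It\|^2 .
\end{align}
As in Refs.~\cite{sc,wc}, the sky area is $\Delta\Omega=2\pi/\sqrt{\det\Gamma}$. If $\R$ is injective, $Q_m$ is smooth near $n$. Since $Q_ms=Q_m[\R(n)-\R(m)]h$, we then have $\chi^2(m)=\Gamma_F(v)+o(|v|^2)$ when $m$ is displaced from $n$ by $v$.

Some of our results use the \emph{short-signal limit}, in which the constellations are at rest and the wavelength is long compared with the arms. This is the limit in which one detector has eight exactly degenerate modes~\cite{marsat21}. The separation of the detectors may be any number of wavelengths. Let $\Es(m)$ be the two dimensional space of real, symmetric, trace-free tensors transverse to $m$. The wave is $H=h_+e^++h_\times e^\times$, with $e^{+,\times}$ an orthonormal basis of $\Es(m)$. A triangle with normal $N_I$ acts as two interferometers rotated by $45^\circ$~\cite{cutler}, so it measures the orthogonal projection $\Lambda_IH$ onto $\Es(N_I)$. In each frequency bin, with $\omega=2\pi f$,
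\begin{equation}\label{eq:short}
[\R_I(m)h](f)=w_I(f)\,\ee^{i\omega m\cdot x_I}R_I(m)\,h(f).
\end{equation}
Here $x_I$ is the detector position, $w_I>0$ is proportional to the inverse noise amplitude, and $R_I(m)$ is the real $2\times2$ matrix of $\Lambda_I$ restricted to $\Es(m)$. The baseline is $D=x_2-x_1$.

Take two directions separated by an angle $\theta$, and choose polarization frames that share the axis perpendicular to both. The matrix of overlaps between their polarization tensors is then
\begin{equation}\label{eq:overlap}
\mathrm{diag}\left(\tfrac12(1+\cos^2\theta),\ \cos\theta\right).
\end{equation}
With $\theta_I$ the angle between $n$ and $N_I$, it follows that $R_I$ is invertible unless the source lies in the plane of detector $I$. Its condition number is
\begin{equation}
\kappa_I=\frac{1+\cos^2\theta_I}{2|\cos\theta_I|}.
\end{equation}
Differentiating Eq.~(\ref{eq:short}) gives
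\begin{equation}\label{eq:yI}
y_I=\R_I\left[i\omega\,v\cdot x_I+B_I(v)\right]h ,
\end{equation}
where $B_I(v)=R_I^{-1}\partial_vR_I$ is real and independent of frequency.

\subsection{Comparison}

We begin with the general response, assuming only that $\R_1$ and $\R_2$ are injective. Two angles control the comparison. Let $k_-$ and $k_+$ be the least and greatest values of $\|\R_2\eta\|/\|\R_1\eta\|$ on $\Hs$, and define
\begin{align}
\Theta&=\arctan k_+-\arctan k_- ,\\
\sin^2\zeta(v)&=\frac{\Gamma_1(v)+\Gamma_2(v)}{\Gamma_M(v)},\qquad 0\le\zeta\le\frac\pi2 .
\end{align}
The angle $\Theta$ measures how much the relative sensitivity of the detectors depends on the waveform. It vanishes if one is simply a fixed factor more sensitive than the other. The angle $\zeta$ is small when the joint analysis does much better than multiplying the two single-detector sky maps.

\begin{result}\label{r:gen}
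For any waveform model, and any $v$ with $\Gamma_M(v)>0$ and $\Theta+\zeta(v)<\pi/2$,
\begin{equation}\label{eq:main}
\cos^2[\Theta+\zeta(v)]\,\Gamma_M(v)\le\Gamma_F(v)\le\Gamma_M(v).
\end{equation}
No better lower bound in terms of $\Theta$ and $\zeta$ is possible. If the conditions hold for all $v\neq0$, and $\zeta_\pm$ are the extreme values of $\zeta$, then
\begin{equation}\label{eq:mainarea}
1\le\frac{\Delta\Omega_F}{\Delta\Omega_M}\le\sec(\Theta+\zeta_-)\sec(\Theta+\zeta_+).
\end{equation}
\end{result}

The upper bound on $\Gamma_F$ holds because $\T\subset\Hs$. For the lower bound we need a version of the Kantorovich inequality, which is familiar from the efficiency of least squares~\cite{bloom}. With $\lambda=k_+k_-/(1+k_+k_-)$, every $x\in\Hs$ satisfies
\begin{multline}\label{eq:split}
\lambda^2\|\R_1x\|^2+(1-\lambda)^2\|\R_2x\|^2\\
\le\sec^2\Theta\,\min_{\eta\in\Hs}\left(\|\R_1\eta\|^2+\|\R_2(x-\eta)\|^2\right).
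\end{multline}
To see this, choose coordinates in which $\|\R_1x\|^2=\sum_jx_j^2$ and $\|\R_2x\|^2=\sum_jk_j^2x_j^2$, with $k_-\le k_j\le k_+$. The minimum is $\sum_jx_j^2k_j^2/(1+k_j^2)$. The ratio of the $j$th term on the left to the $j$th term of this sum is
\begin{equation}
1+\left[\frac{\lambda}{k_j}-(1-\lambda)k_j\right]^2 .
\end{equation}
The bracket decreases with $k_j$. At the two endpoints it equals $\pm(k_+-k_-)/(1+k_+k_-)=\pm\tan\Theta$, which proves Eq.~(\ref{eq:split}).

Now let $t_I\in\T$ attain the minimum in $\Gamma_I(v)$. The residual $e_I=y_I-\R_It_I$ is orthogonal to $\R_I\T$. For any $t\in\T$ we can write $y-\R t=e+g(t)$, where $e=(e_1,e_2)$ and
\begin{equation}
g(t)=\big(\R_1(t_1-t),\ \R_2(t_2-t)\big)
\end{equation}
is orthogonal to $e$. Let $g$ be the shortest of the vectors $g(t)$, and put $r=e+g$. Then
\begin{equation}
\|r\|^2=\Gamma_M,\quad \|e\|^2=\Gamma_1+\Gamma_2,\quad \|Q_nr\|^2=\Gamma_F ,
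\end{equation}
so the angle between $r$ and $g$ is $\zeta$.

Take $x=t_2-t_1$. Because $\lambda$ is a number, $t=t_1+\lambda x$ lies in $\T$, and so $\|g\|^2$ is at most the left side of Eq.~(\ref{eq:split}). The minimum on the right side is $\|Q_ng\|^2$. The angle between $g$ and $Q_ng$ is therefore at most $\Theta$. By the triangle inequality for angles, $r$ lies within $\Theta+\zeta$ of $Q_ng$. Hence $\|Q_nr\|\ge\|r\|\cos(\Theta+\zeta)$, which is Eq.~(\ref{eq:main}).

The ratio $\det\Gamma_F/\det\Gamma_M$ is the product of the least and greatest values of $\Gamma_F(v)/\Gamma_M(v)$. These are at least $\cos^2(\Theta+\zeta_+)$ and $\cos^2(\Theta+\zeta_-)$ respectively, which gives Eq.~(\ref{eq:mainarea}).

For sharpness, take $\Hs=\mathbb{R}^2$, $\R_1=1$ and $\R_2=\mathrm{diag}(k_-,k_+)$ with $k_-<k_+$. Let $\T$ be spanned by an $x$ with $\|\R_2x\|^2=k_+k_-\|x\|^2$, and set $t_1=0$, $t_2=x$. Then $t=\lambda x$ is optimal and Eq.~(\ref{eq:split}) is an equality, so $g$ makes exactly the angle $\Theta$ with $Q_ng$. Choose $e$ perpendicular to $g$ in the plane of $g$ and $Q_ng$, pointing away from $Q_ng$. This is an allowed residual, since it is orthogonal to $g$ and $\R x$, which span $\R_1\T\oplus\R_2\T$. Its length sets $\zeta$ freely, and $\|Q_nr\|=\|r\|\cos(\Theta+\zeta)$.

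Result~\ref{r:gen} covers models with higher harmonics, precession or eccentricity. For example, suppose that $\Theta=20^\circ$ and that along some direction the joint analysis gives an error ten times smaller than the product of the separate sky maps. Discarding the model then increases that error by about 11\% at most.

The bound becomes fully explicit in the short-signal limit. Define
\begin{equation}
C(x)=\frac{1+x}{2\sqrt x},\qquad q=\frac{\max_f(w_2/w_1)}{\min_f(w_2/w_1)} .
\end{equation}
Thus $q=1$ for noise curves of the same shape, as in the networks of two identical detectors in Ref.~\cite{sc}. Since $1+k_+k_-\ge2\sqrt{k_+k_-}$, we have $\sec\Theta\le C(k_+/k_-)$. Equation~(\ref{eq:short}) gives $k_+/k_-\le q\kappa_1\kappa_2$.

A dominant-mode model, such as the IMRPhenomD model~\cite{phenomd} used in Ref.~\cite{sc}, has the form $h(f)=p\,h_{22}(f)$ with $p\in\mathbb{C}^2$. The circular components of $p$ are proportional to $(1\pm\cos\iota)^2\ee^{2i(\varphi\pm\psi)}/D_L$. For $0<\iota<\pi$, the distance, inclination, phase and polarization angle are therefore local coordinates on $\mathbb{C}^2$.

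\begin{result}\label{r:dom}
In the short-signal limit, take a dominant-mode model with $0<\iota<\pi$, a source in neither constellation plane, and finite $\Delta\Omega_M$. For all masses, spins and baselines,
\begin{equation}\label{eq:dom}
1\le\frac{\Delta\Omega_F}{\Delta\Omega_M}\le C(q)\,C(q\kappa_1\kappa_2).
\end{equation}
The geometric mean of the right side over the sky is at most
\begin{equation}\label{eq:mean}
\frac{1+q}{2}\,\ee^{\pi(\sqrt2-1)-1}<1.352\,\frac{1+q}{2}.
\end{equation}
\end{result}

Here $\T$ contains $Xh$ for every constant matrix $X$. It also contains $i\omega h$, from the merger time. Equation~(\ref{eq:yI}) then gives $\Gamma_I=0$, so $\zeta=0$ and $\Gamma_M\le C(q\kappa_1\kappa_2)^2\,\Gamma_F$ in every direction.

We can do better along a direction with $v\cdot D=0$, where $x=t_2-t_1=[B_2(v)-B_1(v)]h$. Choose a real polarization basis that diagonalizes both $R_1^TR_1$ and $R_2^TR_2$. Within each of its two polarizations $k_+/k_-\le q$, and we apply Eq.~(\ref{eq:split}) to each with its own $\lambda$. The trial vector $t=t_1+\mathrm{diag}(\lambda_1,\lambda_2)x$ still lies in $\T$, so $\Gamma_M(v)\le C(q)^2\Gamma_F(v)$. Multiplying the bounds on the greatest and least values of $\Gamma_M/\Gamma_F$ gives Eq.~(\ref{eq:dom}).

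For the mean, note that $C(qx)\le\sqrt q\,C(x)$ and $C(x)=\cosh(\frac12\ln x)$. By the convexity of $\ln\cosh$,
\begin{equation}
\ln C(\kappa_1\kappa_2)\le\tfrac12\ln C(\kappa_1^2)+\tfrac12\ln C(\kappa_2^2).
\end{equation}
Each $u=|\cos\theta_I|$ is uniformly distributed on $[0,1]$, so the average of the right side is
\begin{equation}
\int_0^1\ln\frac{1+6u^2+u^4}{4u(1+u^2)}\,du=\pi(\sqrt2-1)-1 .
\end{equation}
To evaluate the integral, factor the numerator as $(u^2+b_+^2)(u^2+b_-^2)$ with $b_\pm=\sqrt2\pm1$, and use $\int_0^1\ln(u^2+b^2)du=\ln(1+b^2)-2+2b\,\mathrm{arccot}\,b$. This proves Eq.~(\ref{eq:mean}).

For $q=1$ and a source at least $30^\circ$ from both planes, $\kappa_I\le5/4$ and the area ratio is at most $C(25/16)=1.025$. At $15^\circ$ from both planes the bound is 1.28.

Richer models can have $\zeta>0$, but in the short-signal limit we can bound $\zeta$ for all of them at once. In spherical coordinates about $N_I$, the matrix $R_I$ is Eq.~(\ref{eq:overlap}) multiplied on the left by a rotation through $2\phi$. Differentiating, the symmetric trace-free part of $B_I(v)$ is
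\begin{equation}
\frac{\sin^3\theta_I}{2\cos\theta_I(1+\cos^2\theta_I)}
\begin{pmatrix}v_\theta&\pm v_\phi\\ \pm v_\phi&-v_\theta\end{pmatrix},
\end{equation}
where $v_\theta$ and $v_\phi$ are orthonormal components and the sign depends on the orientation convention. The matrix shown is $|v|$ times an orthogonal matrix. The trace of $B_I$, its antisymmetric part and the delay term in Eq.~(\ref{eq:yI}) are absorbed by the distance, polarization angle and merger time. Since $R_I$ has norm $(1+\cos^2\theta_I)/2$, any model with those three parameters obeys
\begin{equation}\label{eq:anymodel}
\sin^2\zeta(v)\le\frac{|v|^2}{\Gamma_F(v)}\sum_I\frac{\sin^6\theta_I}{16\cos^2\theta_I}\sum_fw_I^2|h|^2 .
\end{equation}
The right side makes no reference to the model. The angular coefficient is 0.016 at $\theta_I=45^\circ$ and 0.11 at $60^\circ$.

\section{Network Analysis}\label{sec:net}

A Fisher matrix says nothing about secondary modes, and a free waveform has many more ways to produce them than a template does. We now examine the whole sky, working in the short-signal limit. Let $\gamma$ be the angle between $N_1$ and $N_2$, with $\sin\gamma\neq0$.

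A spherical antenna measures all five components of a trace-free strain tensor, and finds the source as its null eigenvector~\cite{tiga}. Two triangles measure four. The tensor that both miss is
\begin{equation}
K=N_1\otimes N_2+N_2\otimes N_1-\tfrac23\cos\gamma\,\mathbf{1}.
\end{equation}
By Eq.~(\ref{eq:overlap}), the other four eigenvalues of $\Lambda_1+\Lambda_2$ are $1\pm\frac12(1+\cos^2\gamma)$ and $1\pm\cos\gamma$. The smallest of these is $\frac12\sin^2\gamma$, so for any symmetric trace-free $X$,
\begin{equation}\label{eq:gap}
|\Lambda_1X|^2+|\Lambda_2X|^2\ge\tfrac12\sin^2\gamma\ \mathrm{dist}(X,\mathbb{R}K)^2 .
\end{equation}
The missing component can hide one polarization of a displaced source, but it cannot hide both.

To make this quantitative, let $w=\min(w_1,w_2)$ and define
\begin{equation}
\varrho(\delta)^2=\inf_{|a|=1,\,b}\ \sum_fw^2\left|a\cdot h+(\ee^{i\omega\delta}-1)\,b\cdot h\right|^2 ,
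\end{equation}
where $a,b\in\mathbb{R}^2$. The value $\rho_-=\varrho(0)$ is the signal-to-noise ratio of the weaker linear polarization for an overhead source. It vanishes only for a linearly polarized wave. For a source outside both planes we also define
\begin{equation}
W_I=w_I^2R_I^TR_I,\qquad W=(W_1^{-1}+W_2^{-1})^{-1},
\end{equation}
and $\|x\|_W^2=\sum_fx^\dagger Wx$. Completing the square gives
\begin{equation}\label{eq:par}
\min_{\eta}\left(\|\R_1\eta\|^2+\|\R_2(x-\eta)\|^2\right)=\|x\|_W^2 .
\end{equation}

\begin{result}\label{r:glob}
Let $m$ be at an angle $\alpha$ from $n$, and let $\delta=(n-m)\cdot D$. For every waveform,
\begin{equation}\label{eq:glob}
\chi^2(m)\ge\tfrac12\varrho(\delta)^2\sin^2\gamma\,\sin^2\alpha\left(1-\tfrac14\sin^2\alpha\right).
\end{equation}
If the source lies in neither plane, then
\begin{equation}\label{eq:anti}
\chi^2(-n)=4\,\|\sin(\omega\,n\cdot D)\,h\|_W^2 .
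\end{equation}
Suppose in addition that $\rho_->0$, and that $h\neq0$ in three bins within a frequency interval shorter than $1/(2|D|)$. Then no wave from another direction gives the same signal, except from $m=-n$ when $n\cdot D=0$.
\end{result}

Let $\Pi$ project onto the complement of $\Es(m)$. Since $\Es(n)$ is two dimensional, it contains a unit tensor $X$ for which $\Pi X$ is orthogonal to $K$. The distance from $X$ to $\Es(m)+\mathbb{R}K$ is then $|\Pi X|$. By Eq.~(\ref{eq:overlap}),
\begin{equation*}
|\Pi X|^2\ge1-\tfrac14(1+\cos^2\alpha)^2=\sin^2\alpha\left(1-\tfrac14\sin^2\alpha\right).
\end{equation*}
Combining this with Eq.~(\ref{eq:gap}) gives
\begin{multline}\label{eq:geom}
\min_{Y\in\Es(m)}\sum_I|\Lambda_I(X-Y)|^2\\
\ge\tfrac12\sin^2\gamma\,\sin^2\alpha\left(1-\tfrac14\sin^2\alpha\right).
\end{multline}

Next, let $Z$ be the real projector in $\mathbb{R}^4$ onto the complement of $\{(\Lambda_1Y,\Lambda_2Y):Y\in\Es(m)\}$. Define real $4\times2$ matrices by $Ah=Z(\Lambda_1H,\Lambda_2H)$ and $A'h=Z(0,\Lambda_2H)$. Replacing each $w_I$ by $w$ can only lower $\chi^2$. After absorbing a common phase into the trial waveform and minimizing in each bin, we have
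\begin{align}
\chi^2(m)&\ge\sum_fw^2\left|Ah+(\ee^{i\omega\delta}-1)A'h\right|^2\nonumber\\
&\ge\varrho(\delta)^2\,\mathrm{tr}\,A^TA .
\end{align}
The last step applies the definition of $\varrho$ to each row. The trace is at least the left side of Eq.~(\ref{eq:geom}), which proves Eq.~(\ref{eq:glob}).

At the antipode $\Es(-n)=\Es(n)$, so only the delay changes. Equation~(\ref{eq:anti}) is Eq.~(\ref{eq:par}) with $x=(\ee^{2i\omega n\cdot D}-1)h$.

Finally, suppose that $\chi^2(m)=0$. If some $R_I(m)$ were singular, a fixed real combination of that detector's channels would vanish at all frequencies. This is impossible when $R_I(n)$ is invertible and $\rho_->0$. So $T=R_2R_1^{-1}$ is defined and invertible at both $n$ and $m$. Eliminating the trial waveform gives
\begin{equation}
\left[\ee^{i\omega\delta}T(n)-T(m)\right]R_1(n)\,h(f)=0
\end{equation}
in every bin. The polynomial $\det[zT(n)-T(m)]$ has degree two. If $\delta\neq0$, then because $|\delta|\le2|D|$ the three bins supply three distinct roots $z=\ee^{i\omega\delta}$, a contradiction. Hence $\delta=0$, and Eq.~(\ref{eq:glob}) forces $m=\pm n$. For $m=-n$, the condition $\delta=0$ reads $n\cdot D=0$. This completes the proof.

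For a dominant-mode signal the constants are simple. Write $h=(\frac12(1+\cos^2\iota),-i\cos\iota)h_{22}$ in its principal frame, so that $\rho_-^2=\cos^2\iota\sum_fw^2|h_{22}|^2$. Let $\mu$ be the average of $\ee^{i\omega\delta}$ with weight $w^2|h_{22}|^2$. Minimizing over $b$ gives, for $\mu\neq1$,
\begin{equation}
\varrho(\delta)^2=\rho_-^2\,\frac{1-|\mu|^2}{2(1-\mathrm{Re}\,\mu)} .
\end{equation}
As $\delta\to0$ the fraction tends to the variance of $f$ divided by the mean of $f^2$.

The condition $\rho_->0$ cannot be dropped. Along the axes $N_1+N_2$, $N_1-N_2$ and $N_1\times N_2$, the tensor $K$ is diagonal with entries $\pm1+\frac13\cos\gamma$ and $-\frac23\cos\gamma$. The linear polarization $\mathrm{diag}(0,1,-1)$ is transverse to the first axis, and adding $K/(1-\frac13\cos\gamma)$ makes it transverse to the second. A co-located network cannot tell these two waves apart.

The antipodal exception also matters. A similar ambiguity is known for the two LIGO sites~\cite{singer}. For the co-located, flipped network LLF of Ref.~\cite{sc} we have $D=0$, so in this limit \emph{every} source has an antipodal twin of equal likelihood, with or without dominant-mode templates. Only finite arm lengths and detector motion can remove it, and a Fisher forecast does not see it.

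We now turn to the size of the true mode. With $B=B_2-B_1$, Eqs.~(\ref{eq:yI}) and (\ref{eq:par}) give the closed form
\begin{equation}\label{eq:closed}
\Gamma_F(v)=\left\|\left[i\omega\,v\cdot D+B(v)\right]h\right\|_W^2 .
\end{equation}
Let $D_\perp=|n\times D|$, and let $\beta$ be the minimum of $\|(i\omega+X)h\|_W$ over real $2\times2$ matrices $X$. This is positive when $h\neq0$ in three bins, because $\det(i\omega+X)$ has at most two roots. For a dominant-mode signal with $q=1$, minimizing over complex $X$ shows that $\beta\ge2\pi\sigma_f\|h\|_W$, where $\sigma_f$ is the standard deviation of $f$ with weight $w^2|h_{22}|^2$.

\begin{result}\label{r:area}
Under the conditions of the last part of Result~\ref{r:glob}, $\Gamma_F$ is positive definite. For $D_\perp>0$,
\begin{equation}\label{eq:area}
\Delta\Omega_M\le\Delta\Omega_F\le\frac{2\sqrt2\,\pi}{\rho_-\,\beta\,D_\perp\sin\gamma},
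\end{equation}
and for $D_\perp=0$ we have $\Delta\Omega_F\le4\pi/(\rho_-\sin\gamma)^2$.
\end{result}

If $v\cdot D=0$, Eq.~(\ref{eq:closed}) takes the same value as for a co-located network. For that network $\delta=0$ everywhere, and letting $\alpha\to0$ in Eq.~(\ref{eq:glob}) gives
\begin{equation}\label{eq:trans}
\Gamma_F(v)\ge\tfrac12\rho_-^2\sin^2\gamma\,|v|^2 .
\end{equation}
This settles the case $D_\perp=0$. Otherwise, choose orthonormal $v_1,v_2$ with $v_1\cdot D=D_\perp$ and $v_2\cdot D=0$. Then
\begin{equation}
\det\Gamma_F=\Gamma_F(v_2)\,\min_{x\in\mathbb{R}}\Gamma_F(v_1+xv_2).
\end{equation}
The first factor is bounded by Eq.~(\ref{eq:trans}). The second is at least $\beta^2D_\perp^2$ by Eq.~(\ref{eq:closed}), which proves Eq.~(\ref{eq:area}).

The baseline thus fixes one sky coordinate and the misalignment fixes the other. Along $v_1$, Eq.~(\ref{eq:anymodel}) shows that $\sin\zeta$ falls at least as fast as $1/D_\perp$ for every waveform model.

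\begin{table}[t]
\centering
\begin{tabular}{lcccc}
\toprule
Network & $|D|$ (s) & $\sin\gamma$ & Median (deg$^2$) & Product\\
\midrule
LL10  & 87  & 0.151 & 2.29  & 30\\
LL30  & 258 & 0.437 & 0.395 & 45\\
LL40  & 341 & 0.566 & 0.26  & 50\\
LLF10 & 87  & 0.873 & 0.52  & 39\\
LLF30 & 258 & 0.917 & 0.218 & 52\\
LLF40 & 341 & 0.946 & 0.168 & 54\\
\bottomrule
\end{tabular}
\caption{\label{tab}Geometry of six networks from Ref.~\cite{sc}, with the median 90\% sky areas for heavy seeds quoted from Table~I of that paper. The number in each name is the orbital separation in degrees, and F marks a flipped constellation. The last column is the product of the preceding three.}
\end{table}

Table~\ref{tab} compares this scaling with the published forecasts. Two heliocentric constellations separated in orbit by an angle $\Delta$ have $|D|=2\sin(\Delta/2)$~AU and $\cos\gamma=\frac14\pm\frac34\cos\Delta$, with the lower sign if one is flipped. The published medians span a factor of 13.6, which falls to 1.8 after multiplying by $|D|\sin\gamma$. Since Eq.~(\ref{eq:area}) is an upper bound and the medians use the full response, this is only a consistency check.

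\section{Confidence Regions}\label{sec:reg}

It remains to turn this information into a sky region. We adapt the Anderson-Rubin test~\cite{ar} and the conditional score tests of Kleibergen and Moreira~\cite{k02,moreira,k05}, which were developed for instrumental variable regression. The idea of building the test from an independent part of the data is theirs. In this section the response is again general.

For each trial direction $m$, form a waveform estimate $\hat h_m$ using only $(1-Q_m)d$. It may be the unconstrained least squares estimate, or the best fit at $m$ from any template family, however inaccurate. Let $U_m$ be the plane spanned by the filters $Q_m[\partial_v\R(m)]\hat h_m$ as $v$ varies. If they span less than a plane, complete it within the range of $Q_m$ by any fixed rule. With $\Pi_m$ the projector onto $U_m$, define
\begin{equation}
S(m)=\|\Pi_md\|^2,\qquad J(m)=\|Q_md\|^2-S(m).
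\end{equation}
Let $\nu\ge3$ be the rank of $Q_m$, and choose error rates $\epsilon_S,\epsilon_J\in(0,1)$. Put $S_0=2\ln(1/\epsilon_S)$, and let $J_0$ be the $1-\epsilon_J$ quantile of the chi-squared distribution with $\nu-2$ degrees of freedom. The sky region is
\begin{equation}
\Sigma=\{m:\ S(m)\le S_0,\ J(m)\le J_0\}.
\end{equation}

\begin{result}\label{r:reg}
For every waveform, direction and signal strength,
\begin{equation}\label{eq:cover}
P(n\in\Sigma)=(1-\epsilon_S)(1-\epsilon_J).
\end{equation}
With $\Phi$ the standard normal distribution function, any other direction obeys
\begin{equation}\label{eq:excl}
P(m\in\Sigma)\le\Phi\left(\sqrt{S_0+J_0}-\chi(m)\right).
\end{equation}
Suppose also that $\R(m)$ is injective for all $m$, that $\chi(m)>0$ for all $m\neq n$, and that $\Gamma_F$ is positive definite. Use the least squares $\hat h_m$, and let the signal amplitude tend to infinity with $\Hs$ fixed. Then, with probability $1-\epsilon_J$,
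\begin{equation}\label{eq:eff}
\frac{\mathrm{area}(\Sigma)}{\ln(1/\epsilon_S)\,\Delta\Omega_F}\longrightarrow1 ,
\end{equation}
and otherwise $\Sigma$ is almost surely empty for large amplitudes.
\end{result}

At the true direction $Q_nd=Q_n\xi$, whatever the waveform. This vector is independent of $(1-Q_n)d$, and hence of $U_n$. Conditionally on $U_n$, the statistics $S(n)$ and $J(n)$ are therefore independent chi-squared variables with $2$ and $\nu-2$ degrees of freedom. This gives Eq.~(\ref{eq:cover}).

For Eq.~(\ref{eq:excl}), note that $m\in\Sigma$ requires $\|Q_md\|\le\sqrt{S_0+J_0}$. The component of $Q_md$ along $Q_ms$ is normal with mean $\chi(m)$ and unit variance, and the bound follows.

For the area, write $h=\mathcal{A}h_0$, fix the noise $\xi$, and let a subscript $0$ denote quantities computed from $h_0$. Positive definiteness near $n$ and compactness elsewhere give $\chi_0(m)\ge c_0\alpha$ for some $c_0>0$. Every $m\in\Sigma$ satisfies
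\begin{equation}
\mathcal{A}\chi_0(m)\le\sqrt{S_0+J_0}+\|\xi\| .
\end{equation}
Thus $\Sigma$ consists of points displaced from $n$ by $v/\mathcal{A}$, with $|v|$ bounded independently of $\mathcal{A}$. Uniformly on bounded sets of $v$, we have $\hat h_m/\mathcal{A}\to h_0$ and
\begin{equation}
Q_md\to Q_n\xi-Q_ny_0(v).
\end{equation}
The plane $U_m$ therefore tends to the fixed plane $U=\{Q_ny_0(v)\}$. Define $\hat v$ by $Q_ny_0(\hat v)=\Pi_U\xi$. Then
\begin{align}
S(m)&\to\Gamma_{F,0}(v-\hat v),\\
J(m)&\to\|Q_n\xi\|^2-\|\Pi_U\xi\|^2 .
\end{align}
The second limit does not depend on $v$, and it is below $J_0$ with probability $1-\epsilon_J$. In that case the rescaled region lies between the ellipses $\Gamma_{F,0}(v-\hat v)\le S_0\pm o(1)$, whose areas tend to $\pi S_0/\sqrt{\det\Gamma_{F,0}}$. This is Eq.~(\ref{eq:eff}). If the limit exceeds $J_0$, the region is eventually empty, which completes the proof.

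The limiting area is that of the Fisher ellipse at confidence $1-\epsilon_S$, and $\epsilon_J$ can be chosen as small as we like. In the short-signal limit, $\R(m)$ fails to be injective only if $K\in\Es(m)$, which requires $\det K=0$ and so $\cos\gamma=0$. The hypotheses of Eq.~(\ref{eq:eff}) therefore hold for any source covered by Results~\ref{r:glob} and \ref{r:area} with $n\cdot D\neq0$, provided that the planes are not exactly perpendicular. They continue to hold under sufficiently small changes to $\R(m)$ and its first derivatives, because $m\mapsto Q_ms$ has full rank at $n$ and is bounded away from zero outside any neighborhood of $n$. Equation~(\ref{eq:cover}) needs none of these hypotheses, and it applies equally to data that end before the merger.

\section{Discussion}\label{sec:disc}

The large gains in sky localization reported for dual networks need not rest on accurate waveforms. For loud, short signals and noise curves of the same shape, the regions constructed here use no template and have areas within a factor of 1.36, in the geometric mean over the sky, of those from exact dominant-mode templates. For sources well away from both planes the difference is a few percent at most. The coverage of these regions is unaffected by waveform errors of any size, including unmodeled precession, eccentricity or environmental effects. By contrast, a template-based region with a fixed sky bias excludes the source once the signal is loud enough.

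The results also bear on mission design. They prove that a misaligned second constellation removes the sky degeneracies of a single one, with the exceptions listed in Result~\ref{r:glob}. The guaranteed area improves with the product of the projected baseline and $\sin\gamma$. Flipping a constellation without separating it leaves the antipode unresolved in the short-signal limit.

There are several limitations. Results~\ref{r:gen} and \ref{r:reg} allow the full response, but the explicit constants and the uniqueness proof use the short-signal limit, and we have not quantified the corrections to it. The comparison weakens near a constellation plane, for very different noise curves, and when a single detector already localizes well. In the last case, which can arise for long inspirals or strong higher harmonics, templates may still give much smaller regions. The coverage is exact at any signal strength, but the area statement is asymptotic and we give no rate of convergence. We have also assumed known responses, Gaussian noise of known covariance, and the subtraction of other sources. The Galactic foreground is correlated between detectors~\cite{du}. Result~\ref{r:reg} accommodates this through joint whitening, while the other results assume independent noise. Lastly, the luminosity distance cannot be measured without a waveform model.

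A natural next step is to evaluate $\Theta$, $\zeta$ and the finite-amplitude size of $\Sigma$ on simulated catalogs, using the full response and waveforms with higher harmonics.

\end{document}
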